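\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{\bf Newton's identities and the bivariate $Q$-polynomial\\ structure of the non-binary Johnson scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cramp\'e, Vinet, Zaimi and Zhang proved that the non-binary Johnson scheme $J_r(k,n)$ is bivariate $Q$-polynomial of type $(0,\frac12)$ when $n\geq 2k-1$. We give a short proof which starts from the definition of the scheme. Each entry of a primitive idempotent is an elementary symmetric function times a univariate polynomial, and Newton's identities show at once which monomials can occur. No Krein parameter and no formula for the Hahn or Krawtchouk polynomials is needed.
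\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the bivariate $Q$-polynomial property of the non-binary Johnson scheme $J_r(k,n)$.

An association scheme is $Q$-polynomial if its primitive idempotents are entrywise polynomials, of degrees $0,1,2,\dots$, in one of them \cite{Del,BI}. A version in two variables, depending on a type $(\alpha,\beta)$, was defined in \cite{BCPVZ}, and a version for arbitrary monomial orders in \cite{BKZZ}. Cramp\'e, Vinet, Zaimi and Zhang \cite{CVZZ} showed that $J_r(k,n)$ is bivariate $Q$-polynomial of type $(0,\frac12)$ for $n\geq 2k-1$. They start from the expression of the dual eigenvalues as products of Krawtchouk and Hahn polynomials \cite{TAG}, prove a contiguity relation for the Hahn polynomials, and deduce explicit five-term and three-term recurrences.

Two later proofs concern the definition of \cite{BKZZ}, for which the restriction on $n$ can be lifted. Bannai, Kurihara, Zhao and Zhu \cite{BKZZ2} evaluate the Krein parameters as sums of triple products of dual eigenvalues, with the help of the same contiguity relation. Kurihara \cite{Kur} treats all generalized Johnson schemes: he determines their idempotents and eigenmatrices, and then controls the triple sums through the orthogonality of the Hahn polynomials and the Krein parameters of extension schemes. All three proofs conclude with a criterion on Krein parameters. Closer in spirit to ours is \cite[Lemma 5.1]{NW}, where Nozaki and Watanabe read off the vanishing of some Krein parameters from ordinary degrees in the formula of \cite{TAG}. Their bounds correspond to the excluded limit $(\alpha,\beta)=(0,1)$ and do not give the type $(0,\frac12)$.

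Here we verify the definition directly, by counting degrees with weights $1$ and $2$ in Newton's identities. This count replaces the contiguity relation, the recurrences and the Krein parameters. It needs only the factorized shape of the primitive idempotents. That shape is known \cite{Dun,TAG,CST}, and the construction of the idempotents from those of ordinary Johnson schemes is carried out in greater generality in \cite{Kur}. We check it in a few lines, so that the formula of \cite{TAG} is not assumed either.

Sections \ref{sec:def} and \ref{sec:nbj} contain the definitions, and Section \ref{sec:proof} contains the proof. Besides Newton's identities, it uses the classical $Q$-polynomial property of the ordinary Johnson scheme, whose short proof is included in Appendix \ref{app}.

\section{Bivariate $Q$-polynomial association schemes}\label{sec:def}

\subsection{Association scheme}

A symmetric association scheme on $\bv$ points is a family of non-zero symmetric $\bv\times\bv$ matrices with entries in $\{0,1\}$ which contains the identity, sums to the all-ones matrix, and spans a real algebra, called the Bose--Mesner algebra. This algebra is commutative and has a unique basis made of mutually orthogonal idempotents, its primitive idempotents \cite{BI}.

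\subsection{Polynomial structure of type $(\alpha,\beta)$}

For $0\leq\alpha\leq1$ and $0\leq\beta<1$, write $(a,b)\preceq_{(\alpha,\beta)}(i,j)$ if $a+\alpha b\leq i+\alpha j$ and $\beta a+b\leq\beta i+j$. A subset of $\NN^2$ is \emph{$(\alpha,\beta)$-compatible} if it is closed downwards for this order. A polynomial is \emph{$(\alpha,\beta)$-compatible of degree $(i,j)$} if its coefficient of $x^iy^j$ is non-zero and each of its monomials $x^ay^b$ satisfies $(a,b)\preceq_{(\alpha,\beta)}(i,j)$.

\begin{defi}[\cite{BCPVZ}]\label{def:Q}
A scheme is bivariate $Q$-polynomial of type $(\alpha,\beta)$ on $\cD\subset\NN^2$ if
\begin{itemize}
\item[(i)] its primitive idempotents can be labeled $E_{ij}$, $(i,j)\in\cD$, so that $\bv E_{ij}=v^\star_{ij}(\bv E_{10},\bv E_{01})$ entrywise, where $v^\star_{ij}$ is $(\alpha,\beta)$-compatible of degree $(i,j)$;
\item[(ii)] the set $\cD$ is $(\alpha,\beta)$-compatible.
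\end{itemize}
\end{defi}

For the type $(0,\frac12)$ we drop the subscript, so that
\begin{equation}\label{eq:order}
(a,b)\preceq(i,j)\quad\Longleftrightarrow\quad a\leq i\ \text{ and }\ a+2b\leq i+2j .
\end{equation}

\section{Non-binary Johnson association scheme}\label{sec:nbj}

Let $1\leq k\leq n$ and, as in \cite{CVZZ}, let $r\geq3$. The support of a word $\bx\in\{0,\dots,r-1\}^n$ is $\bar\bx=\{s\mid\bx_s\neq0\}$. The points of $J_r(k,n)$ are the $\bv=\binom nk(r-1)^k$ words with $|\bar\bx|=k$. For two points, put
\[
c=c(\bx,\by)=|\bar\bx\cap\bar\by|,\qquad e=e(\bx,\by)=|\{s\mid \bx_s=\by_s\neq0\}| .
\]
The pair $(\bx,\by)$ lies in the relation $R_{ij}$ when $c=k-j$ and $e=k-i-j$. The non-empty relations are indexed by
\[
\cD=\{(i,j)\in\NN^2\mid i+j\leq k,\ j\leq n-k\}.
\]
The Bose--Mesner algebra thus consists of the matrices whose entries depend only on $(e,c)$, and it has dimension $|\cD|$.

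Fix an $i$-subset $I$ of $\{1,\dots,n\}$, with $i\leq k$. The $k$-subsets containing $I$ form an ordinary Johnson scheme $J(n-i,k-i)$. Its primitive idempotents are indexed by $0\leq j\leq\min(k-i,n-k)$, that is, by the $j$ with $(i,j)\in\cD$. This scheme is $Q$-polynomial (Proposition \ref{prop:johnson}, with the variable shifted by $i$): the $(U,V)$ entry of its $j$-th idempotent is $h_{ij}(|U\cap V|)$, where $h_{ij}$ is a polynomial of degree exactly $j$, independent of the choice of $I$. Hence, for $k$-subsets $U,V\supseteq I$,
\begin{equation}\label{eq:h}
\sum_{W\supseteq I,\ |W|=k}h_{ij}(|U\cap W|)\,h_{ij'}(|W\cap V|)=\delta_{jj'}\,h_{ij}(|U\cap V|).
\end{equation}
Moreover $h_{ij}(k)>0$, because a non-zero idempotent has positive trace.

\section{Bivariate $Q$-polynomial structure}\label{sec:proof}

For letters $\xi,\eta\in\{0,\dots,r-1\}$, let $\phi(\xi,\eta)=(r-1)\delta_{\xi\eta}-1$ if both are non-zero, and $\phi(\xi,\eta)=0$ otherwise. This function is symmetric and satisfies
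\begin{equation}\label{eq:phi}
\sum_{\zeta\neq0}\phi(\xi,\zeta)=0,\qquad
\sum_{\zeta\neq0}\phi(\xi,\zeta)\,\phi(\zeta,\eta)=(r-1)\,\phi(\xi,\eta).
\end{equation}
For two points $\bx,\by$ and $I\subseteq\{1,\dots,n\}$, put
\[
\phi_I(\bx,\by)=\prod_{s\in I}\phi(\bx_s,\by_s),\qquad
\sigma_i(\bx,\by)=\sum_{|I|=i}\phi_I(\bx,\by).
\]
Thus $\sigma_i$ is the $i$-th elementary symmetric function of the $n$ numbers $\phi(\bx_s,\by_s)$. Of these numbers, $e$ are equal to $r-2$, $c-e$ are equal to $-1$, and the others vanish. In particular $\sigma_1=(r-1)e-c$.

The first lemma is the source of the type $(0,\frac12)$.

\begin{lem}\label{lem:newton}
For $0\leq i\leq k$ we have $\sigma_i=P_i(\sigma_1,c)$, where $P_i(x,y)$ is a polynomial whose monomials $x^ay^b$ all satisfy $a+2b\leq i$, and whose coefficient of $x^i$ is $1/i!$.
\end{lem}

\begin{proof}
Call $a+2b$ the weighted degree of $x^ay^b$. For $m\geq1$, the $m$-th power sum of the numbers $\phi(\bx_s,\by_s)$ is $e(r-2)^m+(c-e)(-1)^m$. Since $e=(\sigma_1+c)/(r-1)$, it equals $L_m(\sigma_1,c)$ for a linear form $L_m(x,y)$, and $L_1=x$. So $L_m$ has weighted degree at most $m$ for every $m$. By Newton's identities \cite[Section I.2]{Mac}, $\sigma_i=P_i(\sigma_1,c)$, where
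\[
P_0=1,\qquad iP_i=\sum_{m=1}^i(-1)^{m-1}L_mP_{i-m}.
\]
By induction, $P_i$ has weighted degree at most $i$. The $m$-th summand then has degree at most $1+i-m$ in $x$, so only $xP_{i-1}$ contributes to $x^i$. This gives the coefficient $1/i!$.
\end{proof}

We next check the known factorization of the primitive idempotents (see \cite{Dun,TAG,Kur}).

\begin{prop}\label{prop:idem}
The primitive idempotents of $J_r(k,n)$ are the matrices $E_{ij}$, $(i,j)\in\cD$, with entries
\begin{equation}\label{eq:E}
(E_{ij})_{\bx\by}=(r-1)^{-k}\,\sigma_i(\bx,\by)\,h_{ij}\big(c(\bx,\by)\big).
\end{equation}
\end{prop}

\begin{proof}
These entries depend only on $(e,c)$, so the $E_{ij}$ lie in the Bose--Mesner algebra. They are non-zero, since $\sigma_i(\bx,\bx)=\binom ki(r-2)^i>0$ and $h_{ij}(k)>0$. Their number is the dimension of the algebra, so it suffices to show that they are mutually orthogonal idempotents.

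For a $k$-subset $W$ and any subsets $I,I'$, we have
\[
\sum_{\bz:\ \bar\bz=W}\phi_I(\bx,\bz)\,\phi_{I'}(\bz,\by)=
\begin{cases}(r-1)^k\,\phi_I(\bx,\by)&\text{if } I=I'\subseteq W,\\ 0&\text{otherwise.}\end{cases}
\]
Indeed, every term vanishes unless $I\cup I'\subseteq W$. In that case the sum factors over $s\in W$, and by \eqref{eq:phi} the factor at $s$ is $r-1$, $0$ or $(r-1)\phi(\bx_s,\by_s)$ according as $s$ lies in none, one or both of $I,I'$. Grouping the points $\bz$ by their support in the matrix product, we obtain
\[
(E_{ij}E_{i'j'})_{\bx\by}=\frac{\delta_{ii'}}{(r-1)^k}\sum_{|I|=i}\phi_I(\bx,\by)
\sum_{W\supseteq I,\ |W|=k}h_{ij}(|\bar\bx\cap W|)\,h_{i'j'}(|W\cap\bar\by|).
\]
Only the sets $I\subseteq\bar\bx\cap\bar\by$ contribute. Hence \eqref{eq:h} applies and gives $E_{ij}E_{i'j'}=\delta_{ii'}\delta_{jj'}E_{ij}$.
\end{proof}

The main theorem of \cite{CVZZ} now follows.

\begin{thm}\label{thm:main}
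For $r\geq3$, $k\geq1$ and $n\geq2k-1$, the scheme $J_r(k,n)$ is bivariate $Q$-polynomial of type $(0,\frac12)$ on $\cD$.
\end{thm}

\begin{proof}
If $n=k=1$, then $\cD=\{(0,0),(1,0)\}$ and we take $v^\star_{00}=1$, $v^\star_{10}=x$. Otherwise $k<n$, so $(1,0)$ and $(0,1)$ lie in $\cD$. Since $h_{10}$ has degree $0$ and $h_{01}$ has degree $1$, the entries of $\bv E_{10}$ and $\bv E_{01}$ are $\lambda\sigma_1$ and $\mu c+\nu$, for constants $\lambda,\mu,\nu$ with $\lambda\mu\neq0$. By Lemma \ref{lem:newton} and \eqref{eq:E}, we have $\bv E_{ij}=v^\star_{ij}(\bv E_{10},\bv E_{01})$ entrywise, where
\begin{equation}\label{eq:v}
v^\star_{ij}(x,y)=\binom nk\,P_i\Big(\frac x\lambda,\frac{y-\nu}\mu\Big)\,h_{ij}\Big(\frac{y-\nu}\mu\Big).
\end{equation}
After the substitution, the factor $P_i$ is still a non-zero multiple of $x^i$ plus terms $x^ay^b$ with $a<i$ and $a+2b\leq i$. The last factor is a polynomial in $y$ of degree exactly $j$. So $x^iy^j$ occurs in the product, and every monomial of the product satisfies \eqref{eq:order}. This is condition (i) of Definition \ref{def:Q}.

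For condition (ii), let $(a,b)\preceq(i,j)\in\cD$. Adding the two inequalities in \eqref{eq:order} gives $a+b\leq i+j\leq k$. Since $n\geq2k-1$, we also have
\[
2b\leq(i+j)+j\leq k+(n-k)\leq2(n-k)+1 .
\]
Hence $b\leq n-k$ and $(a,b)\in\cD$.
\end{proof}

\begin{rem}
The labeling is that of \cite{CVZZ}. On $R_{ab}$ we have $\sum_i\sigma_iu^i=(1+(r-2)u)^{k-a-b}(1-u)^a$, so in the notation of that paper $\sigma_i$ is the Krawtchouk polynomial $K_i(a,k-b,r-1)$. Likewise $\binom{n-i}{k-i}h_{ij}(k-b)$ is the Hahn polynomial $H_j(b,n-i,k-i)$. Thus \eqref{eq:E} is the formula of \cite{TAG}. The explicit recurrence coefficients, which \cite{CVZZ} also uses to study bispectrality, are not computed by our proof.
\end{rem}

\begin{rem}
Formula \eqref{eq:v} holds for all $1\leq k<n$, and it also yields \cite[Theorem 1.1]{BKZZ2}: the scheme is bivariate $Q$-polynomial in the sense of \cite{BKZZ} for the graded lexicographic order. As $\cD$ is closed downwards componentwise, that definition asks for two things, with all monomials evaluated entrywise at $(\bv E_{10},\bv E_{01})$ and $(i,j)\in\cD$:
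\begin{itemize}
\item[(a)] $\bv E_{ij}$ is a polynomial with leading monomial $x^iy^j$ and all exponents in $\cD$;
\item[(b)] each of $x^{i+1}y^j$ and $x^iy^{j+1}$ is a combination of monomials which do not exceed it and have exponents in $\cD$.
\end{itemize}
Since $c$ takes at most $n-k+1$ values, any power of $y$ can be replaced by a polynomial in $y$ of degree at most $n-k$. So a monomial of total degree at most $k$ with exponent outside $\cD$ reduces to monomials of smaller total degree with exponents in $\cD$. This gives (b) in total degree at most $k$. It also gives (a), because by \eqref{eq:order} the monomials of $v^\star_{ij}$ other than $x^iy^j$ have total degree less than $i+j$. By (a), the monomials with exponents in $\cD$ span the Bose--Mesner algebra, which gives (b) in total degree $k+1$.
\end{rem}

\appendix

\section{Ordinary Johnson scheme}\label{app}

The following result is due to Delsarte \cite{Del}. We include a standard argument for completeness.

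\begin{prop}\label{prop:johnson}
Let $0\leq p\leq N$ and $d=\min(p,N-p)$. There are real polynomials $h_0,\dots,h_d$, with $\deg h_j=j$, such that the matrices $\big(h_j(|U\cap V|)\big)_{U,V}$, indexed by the $p$-subsets of an $N$-set, are non-zero mutually orthogonal idempotents.
\end{prop}

\begin{proof}
Write $u=|U\cap V|$, and let $\cB$ be the space of real matrices with entries of the form $f(u)$. These are the matrices invariant under all permutations of the $N$-set, so $\cB$ is an algebra. Its elements are symmetric, hence commute and can be diagonalized together. Thus $\cB$ has a basis of mutually orthogonal idempotents, and each ideal is spanned by part of this basis.

For $0\leq j\leq d$, let $\cB_j$ be the subspace given by the polynomials $f$ of degree at most $j$, and let $\cB_{-1}=0$. As $u$ takes $d+1$ values, $\dim\cB_j=j+1$. The space $\cB_j$ is spanned by the matrices $C_\ell$ with entries $\binom u\ell$, for $\ell\leq j$. Fix $B\in\cB$ and $\ell$. For an $\ell$-set $T$, the sum $\sum_{W\supseteq T}B_{UW}$ depends, by invariance, only on $m=|U\cap T|$. Call it $g(m)$, with $g(m)=0$ for values of $m$ which do not occur. Then
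\[
(BC_\ell)_{UV}=\sum_{T\subseteq V,\ |T|=\ell}\ \sum_{W\supseteq T}B_{UW}
=\sum_{m=0}^{\ell}g(m)\binom um\binom{p-u}{\ell-m},
\]
a polynomial of degree at most $\ell$ in $u$. So each $\cB_j$ is an ideal. Therefore exactly one idempotent of the basis lies in $\cB_j$ and not in $\cB_{j-1}$, and it is given by a polynomial of degree exactly $j$.
\end{proof}

\end{document}
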